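# Stochastic stability at the boundary of expanding maps, from Jensen's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorems of Araújo and Tahzibi on maps that expand outside a finite set. One application of Jensen's inequality, on a fixed deterministic partition, replaces the entropy theory of random dynamical systems. A second application identifies the zero-noise limits. The proof uses no Lyapunov exponents, hyperbolic times or previously known entropy formula. It applies to absolutely continuous noise that is small only in the $C^1$ topology.

## 1. The theorem and earlier proofs

Let $M$ be a closed connected Riemannian manifold with normalized volume $m$. Balls $B(x,s)$ are closed. For a $C^1$ map $g$ put $J_g=|\det Dg|$. We study maps satisfying the following hypothesis.

**(H)** $f:M\to M$ is a $C^{1+\alpha}$ local diffeomorphism, $\kappa(x):=\|Df(x)^{-1}\|\le1$ for all $x$, and $K=\{\kappa=1\}$ is finite.

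Write $J=J_f$ and $J_n=J_{f^n}$. Then $J\ge1$, and $J>1$ outside $K$. An *acip* is an absolutely continuous $f$-invariant probability.

A *perturbation* of $f$ is a family $(\theta_\varepsilon)$ of probabilities on $C^1(M,M)$ whose supports shrink to $f$ as $\varepsilon\to0$, and which satisfies:

**(AC)** For every $x$, if $g$ has law $\theta_\varepsilon$, then $g(x)$ has an absolutely continuous law.

It is *non-degenerate* if each set $\{g(x):g\in\operatorname{supp}\theta_\varepsilon\}$ has nonempty interior. It is *additive* if $M$ is a flat torus and $g=f+t$ with $t$ random. Perturbations always exist: embed $M$ in $\mathbb R^N$, add to $f$ a vector uniformly distributed in a small ball, and project back to $M$.

A probability $\mu^\varepsilon$ is *stationary* if $g(x)$ has law $\mu^\varepsilon$ whenever $g\sim\theta_\varepsilon$ and $x\sim\mu^\varepsilon$ are independent. Stationary probabilities exist by the Krylov–Bogolyubov argument, and they are absolutely continuous by (AC). Their weak* accumulation points as $\varepsilon\to0$ are the *zero-noise limits*.

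**Theorem.** *Let $f$ satisfy (H), and let $(\theta_\varepsilon)$ be a perturbation of $f$.*

**(a)** *Every zero-noise limit $\mu$ is invariant and satisfies*
$$h_\mu(f)=\int\log J\,d\mu. \tag{1}$$

**(b)** *There is at most one acip. If it exists, it is ergodic and equivalent to $m$, and its basin has full volume. Every invariant probability satisfying (1) is a convex combination of the acip, if there is one, and the uniform measures on the finitely many periodic orbits along which $J=1$.*

**(c)** *If $J>1$ on $K$, then the acip $\mu_0$ exists, and $\mu^\varepsilon\to\mu_0$ for every choice of stationary probabilities. Thus $f$ is stochastically stable.*

**(d)** *The stationary probability is unique, and hence ergodic, in each of the following cases:*

1. *the perturbation is additive, and $\varepsilon$ is arbitrary;*
2. *the perturbation is non-degenerate, $J>1$ on $K$, and $\varepsilon$ is small.*

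This contains the two main theorems of Araújo and Tahzibi [AT], who work with additive noise on tori. Parts (a) and (b) give their Theorem E, and parts (b)–(d) give their Theorem D. Smallness of $\varepsilon$ is needed in (d2), since for large $\varepsilon$ non-additive noise could be concentrated near a map with two sinks.

### Previous work

The proof in [AT] rests on the following results:

- Kifer's entropy theory for random maps, including the random generator theorem [K];
- the random Pesin formula [Li2];
- a semicontinuity theorem for random entropy, proved in [AT];
- Oseledets' theorem and Ruelle's inequality;
- the characterization of measures satisfying Pesin's formula for endomorphisms (see [Li1, QZ]);
- the results of Alves, Bonatti and Viana on non-uniformly expanding maps [ABV].

The two Pesin-type theorems are quoted there for $C^2$ maps, with the remark that their proofs extend to $C^{1+\alpha}$.

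Cowieson and Young [CY] treat diffeomorphisms by the same route, through a random entropy formula and semicontinuity. Varandas and Viana [VV] prove uniqueness and stochastic stability of equilibrium states using hyperbolic times, under a small-oscillation hypothesis on the potential that is not assumed here. Shen and van Strien [SvS] obtain convergence in total variation for intermittent circle maps, by inducing. Araújo and Santos [AS] prove the entropy formula for SRB-like measures of certain $C^1$ weakly expanding maps, without noise. I know of no simpler proof of Theorems D and E in the literature than the original one.

### What is new

The main new step is Proposition 4. It proves $h_\mu(f)\ge\int\log J\,d\mu$ for zero-noise limits of *any* $C^1$ local diffeomorphism, by a single change of variables. It needs no expansion, distortion bound, generator, ergodicity or random entropy, and it replaces the first three items above. The inequality is in the spirit of Ruelle's positivity of entropy production [R1, R2].

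Proposition 5 replaces the other three items. It adapts Ledrappier's Jensen argument [L], with the choice of partition and the treatment of coboundaries of Ledrappier and Strelcyn [LS]. Here that argument reduces to computing volumes of cylinders of a finite partition. It gives equivalence with $m$, so uniqueness of the acip and the full basin follow at once.

The resulting proof also covers non-additive noise, and requires no Hölder bound on the derivatives of the perturbed maps.

From ergodic theory we use only textbook facts (see [W]): recurrence, Birkhoff's theorem, the natural extension, the chain rule for entropy, the Kolmogorov–Sinai generator theorem, and affinity of $\mu\mapsto h_\mu(f)$. Parts (a)–(c) are proved in Sections 2–5 and do not depend on (d).

## 2. Three lemmas

**Lemma 1 (Jensen's inequality with a coboundary).** *Let $Z,U,U'$ be random variables with values in $(0,\infty)$. Suppose that $\log Z$ is integrable, that $U$ and $U'$ have the same law, and that $\mathbb E[ZU'/U]\le1$. Then $\mathbb E\log Z\le0$, and equality forces $ZU'/U=1$ almost surely.*

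*Proof.* Put $Y=ZU'/U$ and $D=\log U'-\log U$. Since $D\le Y+|\log Z|$, the positive part $D^+$ is integrable. Truncate $\log U'$ and $\log U$ to $[-N,N]$, and let $D_N$ be the difference of the truncations. Then $\mathbb ED_N=0$ and $D_N^\pm\uparrow D^\pm$. Hence $D$ is integrable with mean zero, and
$$\mathbb E\log Z=\mathbb E\log Y\le\mathbb E(Y-1)\le0 .$$
Equality forces $\log Y=Y-1$, that is, $Y=1$. ∎

By the inverse function theorem and compactness, we can fix $r>0$, smaller than the injectivity radius of $M$, such that

$$\text{every $g$ sufficiently $C^1$-close to $f$ is injective on sets of diameter at most }3r. \tag{2}$$

For a partition $\xi$, let $\xi(x)$ be the atom containing $x$, and put $\xi_n=\bigvee_{j=0}^nf^{-j}\xi$.

**Lemma 2.** *For every probability $\mu$ there are a finite Borel partition $\xi$, with atoms of diameter at most $r$, and a continuous function $b\ge0$, such that*
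$$d(x,y)<b(x)\ \Rightarrow\ y\in\xi(x),\qquad\qquad\int b^{-1/2}\,d\mu<\infty .$$
*In particular, the boundaries of the atoms are $\mu$-null.*

*Proof.* Cover $M$ by finitely many balls $B(c_j,r/4)$. For $s\in(r/4,r/2)$, take the partition generated by the balls $B(c_j,s)$, and put $b(x)=\min_j|d(x,c_j)-s|$. The integral of $b(x)^{-1/2}$ with respect to $s$ is bounded uniformly in $x$. By Fubini's theorem, almost every $s$ works. ∎

The next lemma collects the geometry. Versions of (ii) and (iii) appear in [AT]. Put
$$B_n(x)=\{z: d(f^jx,f^jz)\le r\text{ for }0\le j\le n\}.$$

**Lemma 3.** *Assume (H).*

(i) *The map $f^n$ sends $B_n(x)$ diffeomorphically onto $B(f^nx,r)$.*

(ii) *The numbers $\delta_n=\max\{d(x,z):x\in M,\ z\in B_n(x)\}$ tend to $0$.*

(iii) *For every $s>0$ there is $n$ such that $f^nB(x,s)=M$ for all $x$.*

*Proof.* (i) Injectivity follows from (2). The map $f$ is a covering, and lifting a path does not increase its length. Lifting the radii of $B(f^nx,r)$ therefore proves surjectivity.

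(ii) Let $z\in B_1(x)$ with $z\ne x$. By the proof of (i), the shortest geodesic from $fx$ to $fz$ lifts to an arc from $x$ to $z$. This arc meets $K$ only finitely often, so $d(x,z)<d(fx,fz)$.

The compact sets $\{(x,z):z\in B_n(x)\}$ decrease to a compact set that $f\times f$ maps into itself. By the strict inequality, a pair maximizing $d$ on that set has $x=z$. Hence $\delta_n\to0$.

(iii) Join $f^nx$ to any point $y$ by $\ell=\lceil\operatorname{diam}M/r\rceil$ steps of length at most $r$. Lifting the steps successively by (i) gives an $f^n$-preimage of $y$ within distance $\ell\delta_n$ of $x$. ∎

## 3. The lower bound for entropy

**Proposition 4.** *Let $f$ be any $C^1$ local diffeomorphism of $M$. Let $\theta_i$ be probabilities on $C^1(M,M)$ whose supports shrink to $f$. Suppose that $\mu_i\ll m$ is stationary for $\theta_i$, and that $\mu_i\to\mu$. Then $\mu$ is invariant and*
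$$h_\mu(f)\ge\int\log J\,d\mu .$$

*Proof.* Invariance follows by passing to the limit in the stationarity equation. Take $\xi$ from Lemma 2 for $\mu$, and fix $n$.

Write $\mu_i=u\,m$. Choose $x\sim\mu_i$ and $g_1,\dots,g_n\sim\theta_i$ independently, and put $F=g_n\circ\dots\circ g_1$. For large $i$, each composition $g_j\circ\dots\circ g_1$ with $j\le n$ is uniformly within $r$ of $f^j$. It therefore maps every atom $A\in\xi_n$ to a set of diameter at most $3r$. By (2), $F$ is injective on $A$.

Changing variables on each atom gives
$$
\mathbb E\left[\mu_i(\xi_n(x))\,J_F(x)\,\frac{u(Fx)}{u(x)}\right]
\le\mathbb E\sum_{A\in\xi_n}\mu_i(A)\int_A (u\circ F)\,J_F\,dm
=\mathbb E\sum_{A\in\xi_n}\mu_i(A)\,\mu_i(FA)\le1 .
$$
By stationarity, $u(x)$ and $u(Fx)$ have the same law, and both lie in $(0,\infty)$ almost surely. Lemma 1, with $Z=\mu_i(\xi_n(x))J_F(x)$, gives
$$H_{\mu_i}(\xi_n)\ge\mathbb E\log J_F(x).$$

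Let $i\to\infty$. The atoms of $\xi_n$ have $\mu$-null boundaries because $\mu$ is invariant, and $J_F\to J_n$ uniformly. Thus
$$H_\mu(\xi_n)\ge\int\log J_n\,d\mu=n\int\log J\,d\mu .$$
Divide by $n$ and let $n\to\infty$. ∎

The proposition also applies to any acip $\mu$: take $\theta_i=\delta_f$ and $\mu_i=\mu$.

## 4. The upper bound and its equality case

**Proposition 5.** *Assume (H), and let $\mu$ be an invariant probability with $\mu(K)=0$. Then $h_\mu(f)\le\int\log J\,d\mu$. If equality holds, then $\mu$ is equivalent to $m$.*

*Proof.* Take $\xi$ and $b$ from Lemma 2. Since $\xi_n(x)\subset B_n(x)$, Lemma 3(ii) shows that the partitions $\xi_n$ generate the Borel $\sigma$-algebra. Hence $h_\mu(f)=h_\mu(f,\xi)$.

Let $(x_n)_{n\in\mathbb Z}$ be the natural extension, that is, the stationary process with $x_0\sim\mu$ and $x_{n+1}=fx_n$. Put $a_n=\xi(x_n)$ and $\mathcal F=\sigma(a_n:n\le0)$. We compare two predictions of $x_0$ from the past $\mathcal F$, one made with $m$ and one with $\mu$.

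**Step 1: backward contraction.** Put $B=B(x_0,r)$, and let $\phi_n:B\to B_n(x_{-n})$ be the inverse of $f^n$. For $y\in B$,
$$\|D\phi_n(y)\|\le\prod_{j=1}^n\kappa(\phi_jy),\qquad d(\phi_jy,x_{-j})\le\delta_j\to0 .$$
Since $\log\kappa<0$ almost everywhere for $\mu$, Birkhoff's theorem shows that $\frac1n\sum_{j=1}^n\log\kappa(x_{-j})$ almost surely has a strictly negative limit. By uniform continuity of $\log\kappa$, there are random constants $C,c>0$ with $\sup_B\|D\phi_n\|\le Ce^{-cn}$. Therefore
$$d(\phi_ny,x_{-n})\le Ce^{-cn}d(y,x_0)\qquad(y\in B,\ n\ge0). \tag{3}$$

This has two consequences, each holding almost surely. First, since $\log J$ is Hölder, the functions
$$\Delta_n(y)=\frac{J_n(x_{-n})}{J_n(\phi_ny)}=\prod_{j=1}^n\frac{J(x_{-j})}{J(\phi_jy)}$$
converge uniformly on $B$ to a positive continuous function $\Delta$.

Second, the sets
$$W_n=\{y\in B:\phi_jy\in a_{-j}\text{ for }0\le j\le n\}$$
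decrease to a set $W$ containing a ball around $x_0$. Indeed, $\sum_{j\ge0}(j+1)^{-2}b(x_{-j})^{-1/2}$ has finite expectation, so $b(x_{-j})\ge c'(j+1)^{-4}$ for a random $c'>0$. By (3), every $y$ close enough to $x_0$ satisfies $d(\phi_jy,x_{-j})<b(x_{-j})$ for all $j\ge0$.

**Step 2: the prediction made with $m$.** The cylinder $C_n=\xi_n(x_{-n})$ is determined by $a_{-n},\dots,a_0$, and it equals $\phi_n(W_n)$. For every Borel set $A$, a change of variables gives
$$J_n(x_{-n})\,m(C_n\cap f^{-n}A)=\int_{W_n\cap A}\Delta_n\,dm\ \longrightarrow\ \int_{W\cap A}\Delta\,dm .$$
We may therefore define
$$V=\lim_n J_n(x_{-n})\,m(C_n)\in(0,\infty),\qquad
\lambda(A)=\lim_n\frac{m(C_n\cap f^{-n}A)}{m(C_n)}=\frac1V\int_{W\cap A}\Delta\,dm .$$
The random probability $\lambda$ is equivalent to $m|_W$. The first formula for $\lambda(A)$ shows that it is $\mathcal F$-measurable.

Fix $k\ge1$ and put $A_*=\xi_k(x_0)$. Let $V'$ be the variable $V$ computed for the shifted process $(x_{n+k})_n$. It has the same law as $V$. Since $\xi_{n+k}(x_{-n})=C_n\cap f^{-n}A_*$,
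$$V'=\lim_nJ_{n+k}(x_{-n})\,m(C_n\cap f^{-n}A_*)=J_k(x_0)\,\lambda(A_*)\,V. \tag{4}$$

**Step 3: comparison.** For $A\in\xi_k$ put $p(A)=\mathbb P(x_0\in A\mid\mathcal F)$. Then $p(A_*)>0$ almost surely. The chain rule and stationarity give
$$\mathbb E[-\log p(A_*)]=H(a_1,\dots,a_k\mid\mathcal F)=kH(a_1\mid\mathcal F)=k\,h_\mu(f).$$
Set $Z=1/(p(A_*)J_k(x_0))$. By (4), and by conditioning on $\mathcal F$,
$$\mathbb E\Big[Z\,\frac{V'}V\Big]=\mathbb E\,\frac{\lambda(A_*)}{p(A_*)}=\mathbb E\sum_{A\in\xi_k,\ p(A)>0}\lambda(A)\le1 .$$
Lemma 1 gives
$$k\Big(h_\mu(f)-\int\log J\,d\mu\Big)=\mathbb E\log Z\le0,$$
which is the asserted inequality.

Suppose that equality holds. Then, for every $k$, Lemma 1 gives $\lambda(A_*)=p(A_*)$ almost surely. Conditioning on $\mathcal F$, we see that almost surely $\lambda(A)=p(A)$ for every $A\in\xi_k$ with $p(A)>0$. Both vectors sum to $1$, so they agree on all atoms. Taking expectations gives $\mu(A)=\mathbb E\lambda(A)$ on the atoms of every $\xi_k$, and hence on all Borel sets. In particular, $\mu\ll m$.

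Conversely, let $\mu(N)=0$. Then $N'=\bigcup_{n\ge0}f^{-n}N$ is $\mu$-null, so $\lambda(N')=0$ almost surely. Since $W$ contains a ball, $m(N'\cap B')=0$ for some ball $B'$. By Lemma 3(iii), $f^nB'=M$ for some $n$. Then $N\subset f^n(N'\cap B')$, so $m(N)=0$. ∎

## 5. Proof of (a), (b) and (c)

Let $O$ be the union of the periodic orbits that meet $K$. It is a finite set. Let $\mu$ be any invariant probability. Its point masses lie on periodic orbits, by recurrence, so $\mu(K\setminus O)=0$. Restricting $\mu$ to $O$ and to its complement gives
$$\mu=t\mu'+(1-t)\mu'',\qquad\mu'(O)=1,\quad\mu''(K)=0,$$
with $\mu'$ and $\mu''$ invariant. A term of weight zero is omitted. Entropy is affine and $h_{\mu'}(f)=0$, so
$$\int\log J\,d\mu-h_\mu(f)=t\int\log J\,d\mu'+(1-t)\Big(\int\log J\,d\mu''-h_{\mu''}(f)\Big). \tag{5}$$
Both terms on the right are nonnegative, by $J\ge1$ and Proposition 5.

**(a)** By (5), $h_\mu(f)\le\int\log J\,d\mu$. For zero-noise limits, Proposition 4 gives the reverse inequality.

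**(b)** By Propositions 4 and 5, every acip is equivalent to $m$. Every acip is therefore ergodic: conditioning it on an invariant set of measure strictly between $0$ and $1$ would give an acip not equivalent to $m$. By Birkhoff's theorem, its basin has full volume. Distinct measures have disjoint basins, so there is at most one acip.

If $\mu$ satisfies (1), both terms on the right of (5) vanish. Thus $J=1$ on the periodic orbits carrying $\mu'$, and $\mu''$ is the acip by Proposition 5.

**(c)** Now $J>1$ everywhere. By (a) and (b), every zero-noise limit is the unique acip. Weak* compactness gives both the existence of this acip and the convergence. ∎

**Intermittent maps.** The circle map $T_\alpha$ of [AT] satisfies (H), with $K=\{0\}$ and $0$ a fixed point. It has an acip exactly when $\alpha<1$, a classical fact [T1, T2] also used in [AT]. By (a) and (b), its zero-noise limits are convex combinations of $\delta_0$ and the acip when $\alpha<1$, and they equal $\delta_0$ when $\alpha\ge1$. These are Theorems A and B of [AT].

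## 6. Proof of (d)

Write $P\chi(x)=\int\chi(gx)\,d\theta_\varepsilon(g)$. The operator $P$ preserves continuous functions.

**It suffices to show that every stationary probability has full support.** Suppose this holds and there are two distinct stationary probabilities. Their difference $\sigma$ satisfies $\sigma^\pm\le P^*\sigma^\pm$, with equality because the total masses agree. Normalizing $\sigma^\pm$ gives stationary probabilities $\nu_1,\nu_2$ and a Borel set $A$ with $\nu_1(A)=1$ and $\nu_2(A)=0$.

Then $P1_A$ equals $1$ almost everywhere for $\nu_1$ and $0$ almost everywhere for $\nu_2$. It takes each value on a dense set, so it is nowhere continuous. Now choose continuous $\chi_j:M\to[0,1]$ converging to $1_A$ almost everywhere for $m$. By (AC), $P\chi_j\to P1_A$ at every point. This contradicts Baire's theorem that a pointwise limit of continuous functions on $M$ has a point of continuity.

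So let $\nu$ be stationary, with support $S$. Stationarity and continuity give $g(S)\subset S$ for every $g\in\operatorname{supp}\theta_\varepsilon$.

**Case 1: additive noise.** The set $S$ contains the sum of $f(S)$ and the support of the law of $t$. Both have positive volume, so their sum contains a ball by Steinhaus' theorem. Each map $g=f+t$ satisfies (H). Lemma 3(iii), applied to $g$, gives $S=M$.

This completes the proof in the setting of [AT]. The remaining case is the extension to non-additive noise.

**Case 2: non-degenerate noise, with $J>1$.** Suppose that $S\ne M$ for some stationary probabilities along a sequence $\varepsilon\to0$. By non-degeneracy, $G=\operatorname{int}S$ is nonempty, so $\nu(G)>0$. For small $\varepsilon$, each $g\in\operatorname{supp}\theta_\varepsilon$ is a covering with $\|Dg^{-1}\|\le2$. In particular $g$ is open, so $g(G)\subset G$. Hence $\nu'=\nu(\,\cdot\mid G)$ is stationary.

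Put $\rho(x)=d(x,M\setminus G)$. A shortest path from $gx$ to $M\setminus G$ lifts to a path from $x$ to $M\setminus G$. Therefore
$$\rho(x)\le\rho(gx)\max_{B(x,2\rho(gx))}\|Dg^{-1}\|\le2\rho(gx). \tag{6}$$

Given $s>0$, take $n$ from Lemma 3(iii). Every ball of radius $s$ contains a point $x$ with $f^nx\notin G$. For such a point,
$$\rho(x)\le2^n\rho(g^nx)\le2^nd(g^nx,f^nx),$$
which tends to $0$ uniformly as $\varepsilon\to0$. Since $\rho$ is $1$-Lipschitz and $s$ is arbitrary, $\max\rho\to0$. Thus (6) gives constants $\eta_\varepsilon\to0$ such that
$$\rho(x)\le e^{\eta_\varepsilon}\kappa(x)\,\rho(gx)\qquad(x\in M,\ g\in\operatorname{supp}\theta_\varepsilon).$$

Take $x\sim\nu'$ and $g\sim\theta_\varepsilon$ independent. Lemma 1, with $U=\rho(gx)$, $U'=\rho(x)$ and $Z=e^{-\eta_\varepsilon}/\kappa(x)$, gives $\int\log\kappa\,d\nu'\ge-\eta_\varepsilon$. But $\nu'\to\mu_0$ by (c), and $\int\log\kappa\,d\mu_0<0$. This contradiction proves (d). ∎
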